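\documentclass[leqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{xcolor}
\usepackage{hyperref}

\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\defn}[1]{\textsl{\color{darkblue}#1}}
\renewcommand{\L}{\mathbf L}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Pos}{\mathcal P}
\newcommand{\Sort}{\mathbf{Sort}}
\newcommand{\JW}{{}^J W}
\newcommand{\Jw}{{}^J w_0}
\newcommand{\cle}{\preccurlyeq}
\newcommand{\f}{\varphi}
\newcommand{\g}{\psi}
\newcommand{\el}[1]{\mathsf{#1}}
\newcommand{\up}[1]{\ [\mathsf{#1}]}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\title{Middle orders on all finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

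\begin{document}

\begin{abstract}
A middle order on a Coxeter group is a distributive lattice lying between the weak and Bruhat orders. Schwob (2026) determined them in type $A$ and made conjectures in types $B$, $D$ and $E$. We classify the middle orders on every finite Coxeter group and on all its parabolic quotients. We show that in an irreducible group of rank at least $3$, every middle order is in a unique way the product of middle orders on a maximal parabolic subgroup and on its quotient, and we list the middle orders on these quotients. This proves Schwob's conjectures. In particular, all middle orders are minuscule in simply-laced type, and $E_8$ has none. We also find that $H_4$ has exactly $768$. The proofs do not rely on a computer.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite Coxeter group carries two classical partial orders graded by length, the weak order and the Bruhat order~\cite{BB}. Neither is a distributive lattice unless the group is commutative, but there may be distributive lattices between the two. Bouvel, Ferrari, and Tenner~\cite{BFT} obtained one on permutations by comparing Lehmer codes, and such lattices are now called middle orders. They are related to the sorting orders of Armstrong~\cite{Arm}, which always lie between the two orders but are in general only join-distributive. They are also related to the search for products of chains spanning the Bruhat order, which do not exist in types $F_4$, $E_6$ and $H_4$~\cite{BMT,SZ}.

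Schwob~\cite{Sch} proved that the middle orders on the symmetric group are indexed by binary trees, using a SAT solver for one step. He observed that middle orders on a parabolic subgroup $W_J$ and on its quotient $\JW$ can be multiplied, and built the minuscule middle orders of Weyl groups in this way. By computer, he counted the middle orders on $F_4$ and $H_3$ and tested types $B$ and $D$ up to rank $5$. He conjectured a description in types $B$ and $D$ and a factorization of distributive sorting orders~\cite[Conjectures 8.4--8.7]{Sch}. He also suggested that all middle orders in type $E$ are minuscule.

In this paper we determine the middle orders on all finite Coxeter groups. Our main result, Theorem~\ref{thm:main}, states that if $(W,S)$ is irreducible of rank at least $3$, then every middle order on $W$ is the product of a middle order on $W_J$ and a middle order on $\JW$, where $J=S\setminus\{s\}$ for a unique generator $s$. It also lists the middle orders on $\JW$, whose number $\nu(s)$ is given in Table~\ref{tab:main}. All the conjectures above follow. The totals agree with the computer counts of~\cite{Sch}, which we do not use.

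\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Type & $\nu(s_1),\dots,\nu(s_n)$ & Middle orders on $W$\\
\midrule
$A_n$ & $1,\dots,1$ & the Catalan number $C_n$\\
$B_n$, $n\ge3$ & $1,2,\dots,2,1$ & $8,25,81,273,943,\dots$\\
$D_n$, $n\ge4$ & $1$ if $s$ is minuscule, else $0$ & $15,43,127,\dots$\\
$E_6,E_7,E_8$ & $1$ if $s$ is minuscule, else $0$ & $86,\ 86,\ 0$\\
$F_4$ & $2,0,0,2$ & $32$\\
$H_3$ & $1,8,4$ & $24$\\
$H_4$ & $32,0,0,0$ & $768$\\
$I_2(m)$ & $1,1$ & $2^{m-2}$\\
\bottomrule
\end{tabular}
\caption{The numbers of middle orders on the maximal parabolic quotients of $W$, and on $W$.}
\label{tab:main}
\end{table}

Like Schwob, we repeatedly use the fact that two covers of an element have a common cover. Our main new tool is that the elements not above a given atom of a middle order form an interval of the \emph{weak} order. This attaches an inversion set to each generator, and these sets detect whether the lattice is a product. For minuscule middle orders they partition the positive roots. Such partitions are studied in~\cite{DDM,DGO}, but we do not use those results.

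The article is organized as follows. Section~\ref{sec:notations} fixes notation. In Section~\ref{sec:construction} we construct middle orders on maximal parabolic quotients. In Section~\ref{sec:splitting} we characterize the middle orders that are products, and in Section~\ref{sec:products} we show that all of them are. In Section~\ref{sec:exhaustivity} we prove that the list of Section~\ref{sec:construction} is complete. Section~\ref{sec:consequences} deals with enumeration, arbitrary quotients and sorting orders.

\section{Notations and preliminaries}
\label{sec:notations}

\subsection{Distributive lattices}
By Birkhoff's theorem, a finite distributive lattice $\L$ is the lattice of lower sets of a poset $\Pos$. We write $I(x)\subset\Pos$ for the lower set corresponding to $x$. A cover adds one element of $\Pos$, its \defn{label}. Two distinct elements have a common lower cover if and only if they have a common upper cover, and these are then their meet and their join. We will need a converse.

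\begin{lem}
\label{lem:local}
A finite graded poset with a least and a greatest element is a distributive lattice if it satisfies the following conditions.
\begin{itemize}
\item[(D)] Two distinct elements have at most one common upper cover and at most one common lower cover, and they have one if and only if they have the other.
\item[(C)] Any three upper covers of an element lie with it in a $3$-cube of the Hasse diagram, and so do any three lower covers.
\end{itemize}
\end{lem}

\begin{proof}
A connected graph is median if it contains no $K_{2,3}$, its square complex is simply connected, and any three squares that meet at a vertex and pairwise share an edge lie in a $3$-cube~\cite[Theorem 6.1]{Che}. The intervals of a median graph are distributive lattices (see~\cite{BC}), so it suffices to check these conditions for the Hasse diagram.

Conditions (D) and (C) exclude $K_{2,3}$. By (D), a closed path can be contracted by repeatedly lowering a highest vertex. For three squares at a vertex $v$, apply (C) to $v$ if their three edges at $v$ all go up or all go down. Otherwise apply it to the other end of the edge whose direction is in the minority.
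\end{proof}

\subsection{Coxeter groups}
Let $(W,S)$ be a finite Coxeter system with root system $\Phi$, simple roots $\alpha_s$ and longest element $w_0$; see~\cite{BB} for the facts recalled here. We write $\le$ for the Bruhat order and $\le_R$ for the right weak order, which is the inclusion order of the sets $N(w)=\Phi^+\cap w\Phi^-$. The \defn{root} of a weak cover $w<_Rws$ is $w\alpha_s$. When the diagram is a path, we number the generators along it, with the largest bond between $s_{n-1}$ and $s_n$ in types $B_n$ and $H_n$. We often write $i$ for $s_i$ and $S\setminus s$ for $S\setminus\{s\}$.

For $J\subset S$, every $w$ factors uniquely as $uy$ with $u\in W_J$ and $y\in\JW$, the set of elements with no left descent in $J$. We call $u$ and $y$ the \defn{components} of $w$. We have $N(u)=N(w)\cap\Phi_J$, and $w\mapsto y$ preserves the Bruhat order. The longest elements of $W_J$ and $\JW$ are $w_0(J)$ and $\Jw=w_0(J)w_0$. Deleting a letter from a reduced word gives the following rule, for $u,u'\in W_J$ and $y,y'\in\JW$:
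\begin{equation}
\label{eq:cover}
\text{if $u'y'$ covers $uy$ and $y'\ne y$, then $u=u'v$ and $y'$ covers $vy$,}
\end{equation}
where $v\in W_J$ and $\ell(u)=\ell(u')+\ell(v)$. As in~\cite[(6.1)]{Sch}, we have inclusions of orders
\begin{equation}
\label{eq:inclusion}
(W,\le_R)\subset(W_J,\le_R)\times(\JW,\le_R)\subset(W_J,\le)\times(\JW,\le)\subset(W,\le).
\end{equation}

A \defn{face} is a coset $C=wW_K$, always written with $w$ minimal. Its rank is $|K|$, it is \defn{proper} if $K\ne S$, and its \defn{simple roots} are the $w\alpha_k$ for $k\in K$. It is an interval of both orders, isomorphic to $W_K$ for both.

When $J=S\setminus s$, we identify $y\in\JW$ with the weight $\mu=y^{-1}\lambda$, where $\lambda$ is the fundamental weight of $s$. We put $\mu_i=\langle\mu,\alpha_i^\vee\rangle$. The weak covers of $\mu$ are the $s_i\mu$ with $\mu_i>0$.

\subsection{Middle orders}
A \defn{middle order} on $W$, or on $\JW$, is a distributive lattice that contains the weak order and is contained in the Bruhat order. We denote it by $\L$ (or $\Q$ on a quotient) and its order by $\cle$. The symbols $\vee$ and $\wedge$ always refer to it. Maximal chains of the weak order remain maximal in $\L$, so $\L$ is graded by length and its covers are Bruhat covers. The minimal elements of $\Pos$ are the labels $p_r$ of the covers $e\prec r$, for $r\in S$. We put $\Pos_J=I(w_0(J))$, so that $w\in W_J$ if and only if $I(w)\subset\Pos_J$.

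Each face $C=wW_K$ is an interval of $\L$, and so defines a middle order $\L_C$ on $W_K$. By~\eqref{eq:inclusion}, the product of middle orders on $W_J$ and $\JW$ is a middle order on $W$. Projecting faces to $\JW$ shows that the $W_K$-orbits of weights are intervals in any order between the weak and Bruhat orders on $\JW$. Since $w\mapsto ww_0$ reverses both orders, it turns $\L$ into another middle order $\L^*$, the \defn{dual} of $\L$.

In the dihedral group $I_2(m)$, there are two weak covers and two other Bruhat covers between ranks $i$ and $i+1$ for $1\le i\le m-2$. A middle order contains exactly one of the latter two. By Lemma~\ref{lem:local} all choices are allowed, so $I_2(m)$ has $2^{m-2}$ middle orders.

\section{Construction of middle orders on maximal parabolic quotients}
\label{sec:construction}

In this section $J=S\setminus s$. If $s$ is minuscule, the weak order on $\JW$ is itself a distributive lattice~\cite{Pro,Stem}. This provides the middle orders of Table~\ref{tab:main} in types $A$, $D$ and $E$.

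\subsection{Type $B$}
Let $\omega$ be a reduced word for $w_0$ or $\Jw$. The sorting word of an element $y$ is found by reading $\omega$ from left to right, keeping a letter whenever the product of the kept letters increases and stays below $y$ in the weak order. The \defn{sorting order} $\Sort_\omega$ compares the sets of kept positions by inclusion. It lies between the weak and Bruhat orders and depends only on the commutation class of $\omega$~\cite{Arm},~\cite[Section 8]{Sch}.

For $W=B_n$ and $s=s_k$, consider the words
\begin{align*}
\omega^+&=\prod_{i=k,\dots,1}(s_is_{i+1}\cdots s_ns_{n-1}\cdots s_k),\\
\omega^-&=\prod_{t=1,\dots,n-k}(s_{k+t-1}s_{k+t-2}\cdots s_t)\prod_{i=1,\dots,k}(s_ns_{n-1}\cdots s_i).
\end{align*}
Up to commutation they are the two words of~\cite[Conjecture 8.5]{Sch}, where $\omega_{n-1,k-1}$ should read $\omega_{n-1,n-k}$. We call the factors in parentheses \defn{blocks}.

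\begin{prop}
\label{pr:Bexist}
The orders $\Sort_{\omega^+}$ and $\Sort_{\omega^-}$ are middle orders on $\JW$. They are distinct if $1<k<n$.
\end{prop}

\begin{proof}
The weights are the words of length $n$ in $\{+,0,-\}$ with $k$ nonzero letters, and $\lambda=+^k0^{n-k}$. A weak cover exchanges adjacent letters $+0$, $+-$ or $0-$, or turns a final $+$ into $-$. We encode these words in two ways.

For $\omega^+$, number the nonzero letters from $1$ to $k$, first the $+$ from left to right and then the $-$ from right to left. Put $a_i=p-i$ if letter $i$ is a $+$ in position $p$, and $a_i=n-i+1+q$ if it is a $-$ with $q$ zeros on its right. This is a bijection onto the nonnegative integer vectors such that
\[
a_k\le2n-2k+1,\qquad a_i\le\begin{cases}a_{i+1}&\text{if }a_{i+1}<n-i,\\a_{i+1}+1&\text{otherwise.}\end{cases}
\]
For $\omega^-$, let $k-c_t$ be the number of $+$ on the left of the $t$-th zero. Let $n+1-d_i$ be the position of the $i$-th $-$ from the left, with $d_i=0$ if there is none. This is a bijection onto the nonnegative integer vectors such that
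\[
k\ge c_1\ge\dots\ge c_{n-k},\qquad d_1\le n,\qquad d_{i+1}\le\max(d_i-1,0),\qquad d_i>0\Rightarrow c_{n-k}\ge i,
\]
the last condition being omitted if $k=n$. Both sets of vectors are closed under coordinatewise maximum and minimum, so they are distributive lattices.

In both encodings, a weak cover raises one coordinate by $1$. Moreover, $\mu$ is reached from $\lambda$ by applying from each block the prefix whose length is the corresponding coordinate. We claim that this subword is the sorting word. Suppose that the prefix of some block has just been read. A weak cover that stays below $\mu$ must raise the coordinate of a later block, and by the inequalities this is the next block. It therefore uses the first letter of the next block. This letter does not occur in the rest of the current block, unless the current coordinate is $d_i=0$, in which case $d_{i+1}=0$. So the rest of the block is skipped, which proves the claim.

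The two sorting orders are therefore the coordinatewise orders. If $1<k<n$, the first has covers $0{+}{-}\prec{-}{+}0$ and the second has covers ${+}{-}0\prec0{-}{+}$ on three consecutive positions. A middle order contains only one of these two covers in each hexagon.
\end{proof}

\subsection{Types $F_4$, $H_3$ and $H_4$}
We write weights by their coordinates $\mu_i$, with a bar for a minus sign.

\begin{prop}
\label{pr:Fexist}
For $W=F_4$ and $s\in\{s_1,s_4\}$, there are two middle orders on $\JW$.
\end{prop}

\begin{proof}
By symmetry take $s=s_1$, so that the weights are the $24$ long roots. Ranks $0$ to $3$ have one element each, and ranks $4$ to $7$ are
\[
\{1\bar102,\ 010\bar2\},\qquad\{\bar1002,\ 1\bar12\bar2\},\qquad\{\bar102\bar2,\ 11\bar20\},\qquad\{\alpha_1,\alpha_2\}.
\]
Ranks $8$ to $15$ consist of the negatives. Consecutive ranks of size two are joined by three weak covers, except for ranks $7$ and $8$. These two ranks lie in a hexagon, so a middle order contains exactly one of $\alpha_1\prec-\alpha_2$ and $\alpha_2\prec-\alpha_1$. Either choice gives a middle order by Lemma~\ref{lem:local}.
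\end{proof}

Now let $W=H_4$ and $s=s_1$. Put $\f=(1+\sqrt5)/2$ and $\g=\f^2=\f+1$. The generator $s_i$ negates $\mu_i$ and adds $\mu_i$ to the adjacent coordinates, except that $s_3$ adds $\f\mu_3$ to $\mu_4$ and $s_4$ adds $\f\mu_4$ to $\mu_3$. Up to scaling, the weights are the $120$ roots. Ranks $0$ to $5$ form the chain
\[
1000,\quad\bar1100,\quad0\bar110,\quad00\bar1\f,\quad00\f\bar\f,\quad0\f\bar\f1.
\]
Ranks $6$ to $21$ are in Table~\ref{tab:H4}, rank $22$ consists of the simple roots, and the higher ranks consist of the negatives.

\begin{table}[ht]
\centering
\small
$\begin{array}{rllll}
\toprule
&\el a&\el b&\el c&\el d\\
\midrule
6&\f\bar\f01\up{ab}&0\f0\bar1\up{b}\\
7&\bar\f001\up{a}&\f\bar\f\f\bar1\up{ab}\\
8&\bar\f0\f\bar1\up{a}&\f0\bar\f\f\up{ab}\\
9&\bar\f\f\bar\f\f\up{ab}&\f01\bar\f\up{bc}\\
10&0\bar\f0\f\up{a}&\bar\f\f1\bar\f\up{ab}&\f1\bar10\up{bc}\\
11&0\bar\f\g\bar\f\up{a}&\bar\f\g\bar10\up{b}&\g\bar100\up{c}\\
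12&01\bar\g\g\up{ab}&1\bar\g\f0\up{bc}&\bar\g\f00\up{c}\\
13&01\f\bar\g\up{ab}&1\bar1\bar\f\g\up{bc}&\bar1\bar\f\f0\up{c}\\
14&0\g\bar\f0\up{a}&1\bar1\g\bar\g\up{bc}&\bar10\bar\f\g\up{c}\\
15&\g\bar\g10\up{ab}&1\f\bar\g\f\up{bcd}&\bar10\g\bar\g\up{c}\\
16&\bar\g010\up{a}&\g\bar\f\bar1\f\up{ab}&\bar1\g\bar\g\f\up{cd}&1\f0\bar\f\up{bd}\\
17&\bar\g1\bar1\f\up{ab}&\g\bar\f\f\bar\f\up{bc}&\f\bar\g0\f\up{ad}&\bar1\g0\bar\f\up{d}\\
18&\bar\f\bar10\f\up{a}&\bar\g1\f\bar\f\up{ab}&\g0\bar\f1\up{bc}&\f\bar\g\g\bar\f\up{ad}\\
19&\bar\f\bar1\g\bar\f\up{a}&\bar\g\g\bar\f1\up{bc}&\g00\bar1\up{c}&\f0\bar\g\g\up{ad}\\
20&\bar\f\f\bar\g\g\up{ab}&0\bar\g11\up{ac}&\bar\g\g0\bar1\up{c}&\f0\f\bar\g\up{bd}\\
21&0\bar\f\bar1\g\ [\alpha_3]&\bar\f\f\f\bar\g\ [\alpha_2,\alpha_3]&0\bar\g\g\bar1\ [\alpha_4]&\f\f\bar\f0\ [\alpha_1,\alpha_2]\\
\bottomrule
\end{array}$
\caption{The weak order on the roots of $H_4$. Each weight is followed by its upper covers in the next row.}
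\label{tab:H4}
\end{table}

Consider the following sets of Bruhat covers, where $\el{11a}$ is the entry in row $11$ and column $\el a$:
\begin{align*}
E_1:\ &\el{11a}\prec\el{12b},\ \ \el{11b}\prec\el{12c};\\
E_1':\ &\el{11b}\prec\el{12a},\ \ \el{11c}\prec\el{12b};\\
E_2:\ &\el{14b}\prec\el{15a},\ \ \el{15c}\prec\el{16a},\ \ \el{16c}\prec\el{17a},\ \ \el{17d}\prec\el{18b},\ \ \el{19a}\prec\el{20b},\ \ \el{21a}\prec\alpha_4;\\
E_2':\ &\el{14a}\prec\el{15b},\ \ \el{16b}\prec\el{17c},\ \ \el{17b}\prec\el{18d},\ \ \el{18c}\prec\el{19d},\\
&\el{19b}\prec\el{20a},\ \ \el{19c}\prec\el{20d},\ \ \el{20c}\prec\el{21b},\ \ \el{21c}\prec\alpha_3;\\
E_3:\ &\alpha_{i+1}\prec-\alpha_i\quad(i=1,2,3);\\
E_3':\ &\alpha_i\prec-\alpha_{i+1}\quad(i=1,2,3).
\end{align*}
Each of these is a cover in a face of rank $2$, except for $\el{15c}\prec\el{16a}$, $\el{18c}\prec\el{19d}$, $\el{19c}\prec\el{20d}$ and $\el{20c}\prec\el{21b}$. These four come from the subwords $21<321$, $23<123$, $234<1234$ and $34<234$, applied to $\el{13a}$, $\el{16d}$, $\el{16d}$ and $\el{18b}$ respectively.

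\begin{prop}
\label{pr:Hexist}
Add to the weak order one set from each of the three pairs $\{E_i,E_i'\}$. Add also the image under negation of one set from $\{E_1,E_1'\}$ and of one set from $\{E_2,E_2'\}$. The $32$ resulting posets are middle orders. By restriction, they give $1$, $8$ and $4$ middle orders on the quotients of $H_3$ for $s=s_1,s_2,s_3$.
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:local}. Condition (D) is read from Table~\ref{tab:H4}. The pairs with a common lower cover are the same as those with a common upper cover, and both covers are unique. In ranks $6$ to $9$ there is the single pair $\el{ab}$, and in ranks $10$ to $14$ the pairs are $\el{ab},\el{bc}$. In ranks $15$ to $21$ they are as follows.
\[
\begin{array}{rll}
&\text{with }E_2&\text{with }E_2'\\
15&\el{ab,ac,bc}&\el{ab,bc}\\
16&\el{ab,ac,bc,bd,cd}&\el{ab,bc,bd,cd}\\
17&\el{ab,ac,ad,bd,cd}&\el{ab,ac,bc,bd,cd}\\
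18&\el{ab,ad,bc,bd}&\el{ab,ad,bc,bd,cd}\\
19&\el{ab,ad,bc}&\el{ab,ad,bc,bd,cd}\\
20&\el{ab,ad,bc}&\el{ab,ac,ad,bc,cd}\\
21&\el{ab,ac,bd}&\el{ab,ac,bc,bd}
\end{array}
\]
In rank $22$ they are the pairs $\{\alpha_i,\alpha_{i+1}\}$, whatever the choices.

For (C), the elements of rank at most $22$ with three upper or three lower covers are the ends of the following intervals, all of which are cubes. With $E_2$ they are $[\el{14b},\el{17a}]$, $[\el{15b},\el{18b}]$ and $[\el{16c},\el{19a}]$. With $E_2'$ they are $[\el{15b},\el{18d}]$, $[\el{16b},\el{19a}]$, $[\el{17b},\el{20a}]$, $[\el{18c},\el{21b}]$ and $[\el{19b},\alpha_3]$. The upper half is symmetric.

The three quotients of $H_3$ are the orbits of $\bar1100$, $\el{16a}$ and $\el{7a}$ under $W_{\{2,3,4\}}$, and these orbits are intervals. The second distinguishes $E_2$ from $E_2'$, $E_3$ from $E_3'$, and $-E_2$ from $-E_2'$. The third distinguishes $E_1$ from $E_1'$ and $E_2$ from $E_2'$.
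\end{proof}

By induction on the rank, every finite Coxeter group with no factor $E_8$ has a middle order. In particular, every proper parabolic subgroup of an irreducible group has one.

\section{Middle orders that are products}
\label{sec:splitting}

From now on, $\L$ is an arbitrary middle order on $W$.

\begin{prop}
\label{pr:z}
For each $r\in S$ there is an element $z_r\in W$ such that
\[
r\cle w\iff N(w)\cap N(z_r)\ne\emptyset.
\]
It has the following properties.
\begin{itemize}
\item[(a)] Its only left descent is $r$. In particular its support is connected.
\item[(b)] Its length is $|\{p\in\Pos:p\ge p_r\}|$, and it is join-irreducible in $\L^*$.
\item[(c)] If $r\in K$, its $W_K$-component is the element attached to $r$ by the restriction of $\L$ to $W_K$.
\end{itemize}
\end{prop}

\begin{proof}
The set $M=\{w:p_r\notin I(w)\}$ is a lower set of the weak order. Suppose that it contains $w$ and two weak covers $wt$ and $wt'$. If the greatest element of the face $wW_{\{t,t'\}}$ were not in $M$, then $I(w)\cup\{p_r\}$ would be a cover of $w$ in this face, because $p_r$ is minimal. It would equal $wt$ or $wt'$, which is impossible. So any two weak covers of an element within $M$ have a common upper bound in $M$. By the diamond lemma, $M$ has a greatest element $m$ for the weak order.

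Put $z_r=mw_0$, so that $N(z_r)=\Phi^+\setminus N(m)$. This gives the equivalence. Taking $w\in S$ gives (a), and taking $w\in W_K$ gives (c). Finally $I(m)=\{p:p\not\ge p_r\}$, so $m$ has a single upper cover in $\L$, which gives (b).
\end{proof}

\begin{defi}
We say that $\L$ \defn{splits along} $J$ if it is the product of its restrictions to $W_J$ and $\JW$. A \defn{top} of $\L$ is a generator $s$ such that $\L$ splits along $S\setminus s$.
\end{defi}

\begin{prop}
\label{pr:split}
The following are equivalent:
\begin{itemize}
\item[(i)] $\L$ splits along $J$;
\item[(ii)] $I(uy)=I(u)\sqcup I(y)$ for all $u\in W_J$ and $y\in\JW$;
\item[(iii)] $I(\Jw)\cap\Pos_J=\emptyset$;
\item[(iv)] $z_r\in W_J$ for all $r\in J$.
\end{itemize}
\end{prop}

\begin{proof}
The implications (ii)$\Rightarrow$(i)$\Rightarrow$(iii) are clear. A lower set avoids $\Pos_J$ if and only if it avoids the $p_r$ with $r\in J$. Since $N(\Jw)=\Phi^+\setminus\Phi_J$, (iii) is equivalent to (iv).

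Assume (iii). The map $(u,y)\mapsto u\vee y$ is then injective on $W_J\times\JW$, hence bijective onto $W$. Write $u\vee y=u'y'$ in components. We have $y'\ge y$, and $(u,y)\mapsto(u',y')$ is a permutation, so summing lengths gives $y'=y$ for every pair. Then $\ell(u')=\ell(u)$ and $I(u')\subset I(u\vee y)\cap\Pos_J=I(u)$, so $u'=u$.
\end{proof}

The map $w\mapsto ww_0$ acts separately on the two components, so $\L$ and $\L^*$ split along the same sets. By (iv) and Proposition~\ref{pr:z}(a), $\L$ splits along each connected component of the diagram. Hence \emph{a middle order on a reducible group is a product of middle orders on the factors}. Applying this to faces gives:
\begin{equation}
\label{eq:prism}
\text{if $t\notin K$ commutes with $K$, the faces $wW_K$ and $wtW_K$ carry the same order.}
\end{equation}

\begin{lem}
\label{lem:unique}
Let $W$ be irreducible and let $s$ be a top of $\L$. Then $\L$ splits along no proper subset containing $s$. In particular the top is unique.
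\end{lem}

\begin{proof}
The set $\Pos\setminus\Pos_{S\setminus s}$ is a lower set whose only minimal element is $p_s$. So $s\cle w$ if and only if $w\notin W_{S\setminus s}$, that is, $N(z_s)=\Phi^+\setminus\Phi_{S\setminus s}$. This set contains a root of full support, so $z_s$ has full support. Now apply Proposition~\ref{pr:split}(iv).
\end{proof}

In a face of rank $2$, a generator $t$ is \defn{free} if the order splits along $\{t\}$. This means that $t\vee y=ty$ whenever $ty>y$. Equivalently, the first label of the chain starting with $t$ is the last label of the opposite chain. In a hexagon exactly one generator is free, and $t$ is free in $\langle t,t'\rangle$ if and only if $t\vee t'=tt'$.

For a face $C=wW_K$, put $K_J=\{k\in K:w\alpha_k\in\Phi_J\}$, so that $w\Phi_K\cap\Phi_J=w\Phi_{K_J}$. We say that $C$ is \defn{$J$-split} if $\L_C$ splits along $K_J$.

\begin{prop}
\label{pr:faces}
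If $\L$ splits along $J$, every face is $J$-split. Conversely, if every face of rank $2$ is $J$-split, then $\L$ splits along $J$.
\end{prop}

\begin{proof}
If $\L$ splits along $J$, a weak cover has its label in $\Pos_J$ if and only if its root is in $\Phi_J$. So the labels between $w$ and $w\cdot{}^{K_J}w_0(K)$ avoid $\Pos_J$, while the labels of $w\prec wk$ for $k\in K_J$ lie in it. This gives Proposition~\ref{pr:split}(iii) for $\L_C$.

Conversely, consider the maximal chains of the weak order in which the covers with label in $\Pos_J$ are exactly those with root in $\Phi_J$. The chains through $w_0(J)$ are of this kind. A braid move across a $J$-split face preserves the property: either all or none of the roots of the face are in $\Phi_J$, or exactly one is and it keeps its label. So the chains through $\Jw$ are of this kind too, which gives (iii).
\end{proof}

In particular, if $s$ is a top of $\L$ and exactly one simple root $w\alpha_k$ of a face involves $\alpha_s$, then $k$ is a top of that face.

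\section{All middle orders are products}
\label{sec:products}

\subsection{Irregular pairs}
Suppose that $\L$ does not split along $J$. A pair $(u,y)\in W_J\times\JW$ is \defn{regular} if $I(uy)=I(u)\sqcup I(y)$, and its \defn{rank} is $\ell(u)+\ell(y)$. Let $k$ be the least rank of an irregular pair, and let $k^*$ be the same number for $\L^*$.

\begin{lem}
\label{lem:irregular}
\begin{itemize}
\item[(i)] For $y\in\JW$, the set $I(y)\cap\Pos_J$ is empty if $\ell(y)<k$, and has at most one element if $\ell(y)=k$.
\item[(ii)] If $\ell(y)<k$ and $u\vee y=u'y'$ in components, then $u'\cle u$ and $y'\ge y$. The pair $(u,y)$ is regular if and only if $y'=y$.
\item[(iii)] There are $r\in J$ and $y\in\JW$ of length $k-1$ such that $y^+=r\vee y$ is in $\JW$ and is a weak cover of $y$. It covers $ry^-$ for every weak lower cover $y^-$ of $y$.
\item[(iv)] If $|J|=2$, then $k+k^*\le\ell(w_0)$.
\end{itemize}
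\end{lem}

\begin{proof}
(i) Let $y$ be a shortest element of $\JW$ such that $I(y)$ meets $\Pos_J$, and let $y^-$ be a weak lower cover of $y$. Then $y=r\vee y^-$ for some $r\in J$. As $y\ne ry^-$, the pair $(r,y^-)$ is irregular, so $\ell(y)\ge k$. This proves (i), and (ii) follows.

(iii) Take an irregular pair $(u,y)$ of rank $k$ with $\ell(u)$ minimal, and write $u\vee y=u'y'$. By (ii) we have $\ell(u')<\ell(u)$. If $u'\ne e$, then $(u',y')$ is irregular of rank $k$, because $I(u'y')\cap\Pos_J=I(u)\ne I(u')$. This contradicts minimality. So $u\vee y=y'$, and by (i) $u$ is a generator $r$ and every weak lower cover of $y'$ equals $y$. Finally $r\vee y$ covers $r\vee y^-=ry^-$.

(iv) Take $y$ as in (iii). The pair $(w_0(J),y)$ is irregular by (ii). Let $x$ be the first element of a weak chain from $e$ to $y$ such that $(w_0(J),x)$ is irregular, and let $x^-$ be the previous one. Let $j\ge k$ be the rank of this pair, and write $w_0(J)\vee x=u'x'$. If $j=k$, then $u'x'$ covers $u_1x$ and $u_2x$, where $u_1,u_2$ are the coatoms of $W_J$. By~\eqref{eq:cover}, $u'$ is a prefix of both, so $u'=e$, contradicting (i). Hence $j>k$.

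The cover $w_0(J)x^-\prec u'x'$ raises the length of the $\JW$-component by at least $2$. So does the corresponding cover of $\L^*$, which ends in rank $\ell(w_0)-j+1$. This cannot happen below rank $k^*$, so $k^*\le\ell(w_0)-j+1\le\ell(w_0)-k$.
\end{proof}

\subsection{Rank three}
Let $S=\{a,b,c\}$, where $ac=ca$, the product $ab$ has order $3$, and $bc$ has order $m\in\{3,4,5\}$. Then $\ell(w_0)=6,9,15$ respectively. Below, the Bruhat covers of an element are found by inserting a letter into its reduced words.

\begin{lem}
\label{lem:ctop}
If $b\vee c=bc$ and $a\vee cb=acb$, then $c$ is a top of $\L$.
\end{lem}

\begin{proof}
Let $J=\{a,b\}$. We must show that $z_a$ and $z_b$ are in $W_J$.

\emph{The element $z_b$.} The set $I(cb)$ avoids $\Pos_J$, and $cba$ is neither $a\vee cb$ nor $b\vee cb$. So the label of $cb\prec cba$ is not in $\Pos_J$. It is not in $\Pos_{\{b,c\}}$ either. Hence $cba\not\cle ba\vee y$ for all $y\in W_{\{b,c\}}$.

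Suppose that $b$ is not free in $W_{\{b,c\}}$. There are two cases.
\begin{itemize}
\item $m\ge4$ and $b\vee cb=cbc$. Then $ba\vee cb$ covers $cbc$ and lies above $ba$, so it equals $cbac\ge_Rcba$. This is a contradiction.
\item $m=5$, $b\vee cb=bcb$ and $b\vee cbc=cbcb$. Then $b\vee cba$ covers $bcb$ and $cba$, so it equals $bcba$. The join $ba\vee cb$ is $bacb$ or $bcba$, hence it is $bacb$. Then $ba\vee cbc$ covers $cbcb$ and $bacb$, so it equals $cbacb\ge_Rcba$. This is again a contradiction.
\end{itemize}
So $b$ is free, and the $W_{\{b,c\}}$-component of $z_b$ is $b$. Since $a$ is not a left descent of $z_b$, we get $z_b\in\{b,ba\}$.

\emph{The element $z_a$.} Suppose that $z_a\notin W_J$. Then $z_a\ge_Rabc$, and in particular $a\vee b=ba$. Since $a\not\cle cba$, the root $cb\,\alpha_a$ is not in $N(z_a)$. This root is an inversion of $abc$, $abcb$ or $abcbc$ when $m=3$, $4$ or $5$ respectively. So either $m\ge4$ and $z_a=abc$, or $m=5$ and $z_a\in\{abcb,abcba\}$.

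Apply Lemma~\ref{lem:irregular}(iii). As $z_b\in W_J$, we have $r=a$, and $y^+$ is a shortest element of $\JW$ with an inversion in $N(z_a)$. The element $w=ab\vee y$ covers $y^+$. By parts (i) and (ii) of the lemma, either $w=ay^+$, or $w$ is a weak cover of $y^+$ in $\JW$.

If $z_a=abc$, its only inversion outside $\Phi_J$ is $w_0(J)\alpha_c$, the root of the unique weak cover of $\JW$ ending at $\Jw$. So $y^+=\Jw$ and $w=ba\,w_0$. Let $x=cba$ if $m=4$ and $x=cbacbcba$ if $m=5$. Then $x\le_Ry$, and $(ab,x)$ is regular because its rank is less than $k=\ell(\Jw)$. Hence $w\ge abx=w_0(\{b,c\})w_0$. This gives $ba\le w_0(\{b,c\})$, which is false.

In the remaining case, the inversions of $z_a$ outside $\Phi_J$ have coefficients $(\f,\f,1)$, $(\f,\f,\f)$ and possibly $(\f,\f^2,\f)$. The elements of $\JW$ of length at most $7$ are the prefixes of $cbacbac$ and $cbacbcb$, and only $cbacbcb$ has one of these inversions. So $y^+=cbacbcb$, $k=7$, and $w$ is $acbacbcb$ or $cbacbcba$. The components of these two elements in ${}^{\{b,c\}}W$ are $abcbc$ and $abcba$, of length $5$. But $(ab,cbac)$ is regular, so $w\ge abcbac$, which is an element of ${}^{\{b,c\}}W$ of length $6$. This is a contradiction.
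\end{proof}

\begin{lem}
\label{lem:afree}
If $a\vee b=ab$, then $\L$ has a top.
\end{lem}

\begin{proof}
The $W_{\{a,b\}}$-component of $z_a$ is $a$, and $c$ is not a left descent of $z_a$, so $z_a=a$. Thus $\L$ and $\L^*$ split along $\{a\}$. Suppose that they have no top. By Lemma~\ref{lem:ctop}, $b\vee c=cb$ in both, and then $ba\vee c=cba$. In neither of them is $c$ free in $W_{\{b,c\}}$, since we would get $z_c=c$ and $b$ would be a top. In particular $m\ge4$.

We first show that $c\vee bc=bcb$ is impossible. Suppose that it holds, and write
\[
I(ba)=\{p_b,\beta\},\qquad I(bc)=\{p_b,\gamma\},\qquad I(cbc)=\{p_b,p_c,\delta\}.
\]
Here $\delta>p_c$, because $cbc$ covers only $cb$. From $bac=ba\vee bc$ and $cbac=cba\vee cbc$ we get
\[
I(bacb)=\{p_b,\beta,\gamma,\varepsilon\},\qquad I(cbacb)=\{p_b,p_c,\beta,\delta,\varepsilon'\}
\]
for some labels $\varepsilon,\varepsilon'$. We have $bac\vee c=bcba$, so $\varepsilon\ne p_c$ and $bacb\vee c=bcbab$. Let $v=bcb\vee cbc$, which is $bcbc$ or $cbcb$. Then $v\vee ba=va$, and $I(va)=\{p_b,p_c,\beta,\gamma,\delta\}$.

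The elements $va$ and $bcbab$ both cover $bcba$. Their common Bruhat covers are $vab$ and, if $v=bcbc$, also $bcbabc$. The latter is above $bacbc$ in the weak order. If it were the join, the label of $bacb\prec bacbc$ would be $p_c$ or $\delta$, and both are impossible. So the join is $vab$, and $\varepsilon$ labels $va\prec vab$. Similarly $va$ and $cbacb$ both cover $cbac$, and their only possible join is $vab$. Hence $\varepsilon'=\varepsilon$. Then $bacb\wedge cbacb$ covers $ba$ with label $\varepsilon$. But the Bruhat covers of $ba$ are $bab$, $bac$ and $cba$, with labels $p_a$, $\gamma$ and $p_c$, and none of these is $\varepsilon$.

This argument applies to $\L^*$ as well. So $m=5$, and in $\L^*$ we have $c\vee bc=cbc$ and $c\vee bcb=bcbc$. The element $z_c$ of $\L^*$ therefore has $W_{\{b,c\}}$-component $cb$, and so it is $cb$ or $cba$. It is join-irreducible in $\L$ by Proposition~\ref{pr:z}(b). This contradicts $cb=b\vee c$ and $cba=ba\vee c$.
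\end{proof}

\begin{prop}
\label{pr:rank3}
Every middle order on $A_3$, $B_3$ or $H_3$ has a top.
\end{prop}

\begin{proof}
Suppose that $\L$, hence also $\L^*$, has no top. By Lemma~\ref{lem:afree}, $a\vee b=ba$ in both.

Suppose that $ab\vee c=abc$. If $a\vee cb=cba$, then $abc$ and $cba$ both cover $ac$, although they have no common Bruhat cover. So $a\vee cb=acb$. As $ba\not\le acb$, this forces $b\vee c=bc$, and Lemma~\ref{lem:ctop} gives a top. Hence $ab\vee c=acb$ in both $\L$ and $\L^*$.

Now take $J=\{b,c\}$. For $m=5$, the nontrivial elements of $\JW$ of length at most $7$ are
\begin{gather*}
y_1=a,\quad y_2=ab,\quad y_3=abc,\quad y_4=abcb,\\
y_5=abcba,\quad y_5'=abcbc,\quad y_6=abcbac,\quad y_7=abcbacb.
\end{gather*}
For $m=3$ the quotient stops at $y_3$, and for $m=4$ it stops at $y_5$. Deleting letters shows that these elements cover exactly the following elements outside $\JW$:
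\begin{equation}
\label{eq:table}
\begin{aligned}
&y_2:\ b, &&y_5':\ bcbc,\ \ c\,y_3,\\
&y_3:\ bc,\ \ c\,y_1, &&y_6:\ bcbc\,y_1,\ \ cb\,y_3,\\
&y_4:\ bcb,\ \ c\,y_2, &&y_7:\ bcbc\,y_2,\ \ cb\,y_4,\ \ b\,y_5,\ \ c\,y_5'.\\
&y_5:\ bcb\,y_1,\ \ cb\,y_2,\ \ b\,y_3,
\end{aligned}
\end{equation}
All joins below are computed from~\eqref{eq:cover}, \eqref{eq:table} and Lemma~\ref{lem:irregular}(ii).

By Lemma~\ref{lem:irregular}(iv), we may exchange $\L$ and $\L^*$ so that $k\le\ell(w_0)/2$. In Lemma~\ref{lem:irregular}(iii), the cases $y^+=y_2$ and $y^+=y_3$ have been excluded above, and $y^+=y_6$ does not fit~\eqref{eq:table}. The case $y^+=y_7$ is impossible, since $y_7$ would cover $ry_5$ and $ry_5'$ for the same $r$. Two cases remain:
\begin{itemize}
\item $k=4\le m$ and $c\vee y_3=y_4$;
\item $k=5=m$, and $b\vee y_4=y_5$ or $c\vee y_4=y_5'$.
\end{itemize}

Let $(u,y_i)$ be an irregular pair of rank $k$ with $1\le i\le3$, and let $u^-$ be $u$ without its last letter. Then $u\vee y_i$ covers $uy_{i-1}$ and $u^-y_i$, where $y_0=e$. By~\eqref{eq:table},
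\begin{equation}
\label{eq:last}
\text{$u\vee y_i=u^-y_{i+1}$, and $u$ ends with $b$ if $i=1$ and with $c$ if $i=2,3$.}
\end{equation}

Let $k=5$. If $c\vee y_4=y_5'$, then $cb\vee y_4$ covers $y_5'$ and $cb\,y_3$, so it is $y_6$. The label of $y_4\prec y_5$ is then in $\Pos_J$, which forces $b\vee y_4=y_5$. So $b\vee y_4=y_5$ in any case. If $(bc,y_3)$ were regular, $bc\vee y_4$ would cover $y_5$ and $bc\,y_3$, and there is no such element. Hence $bc\vee y_3=b\,y_4$.

We have shown that $u\vee y_3=u_0y_4$, where $u=u_0c$, with $u_0=e$ if $k=4$ and $u_0=b$ if $k=5$. The pairs $(ub,y_2)$ and $(ubc,y_1)$ are regular by~\eqref{eq:last}. So $ub\vee y_3$ covers $u_0y_4$ and $ub\,y_2$, and equals $u_0y_5$.

Suppose that $(ubc,y_2)$ is regular. Then $ubc\vee y_3$ covers $u_0y_5$ and $ubc\,y_2$. This is possible only if $k=5$ and $ubc\vee y_3=y_7$. But then $I(y_4)\subset I(y_3)\cup\Pos_J$, contradicting Lemma~\ref{lem:irregular}(i).

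So $(ubc,y_2)$ is irregular. The join $ubc\vee y_2$ covers $ub\,y_2$ and $ubc\,y_1$, so it is $ub\,y_3$. On the other hand, $uy_3$ and $ub\,y_2$ both cover $uy_2$, and their only possible join is also $ub\,y_3$. Therefore the label of $uy_2\prec uy_3$ is in $\Pos_J$, and $uy_3=\tilde u\vee y_2$ for some $\tilde u\in W_J$ covering $u$. Then $uy_3$ covers $\tilde uy_1$, so $\tilde u=uc$ by~\eqref{eq:table}. This is absurd, since $u$ ends with $c$.
\end{proof}

\subsection{Higher rank}
Let $W$ be irreducible of rank $n\ge4$, and assume by induction that all irreducible proper faces of rank at least $3$ have a top. For a leaf $f$ of the diagram, let $\tau_f$ be the top of $W_{S\setminus f}$. We call $s$ a \defn{local top} if $s=\tau_f$ for all leaves $f\ne s$.

\begin{lem}
\label{lem:localtop}
There is a local top.
\end{lem}

\begin{proof}
Let $f,f'$ be distinct leaves. If $\tau_f\ne f'$ and $\tau_{f'}\ne f$, then $\tau_f$ and $\tau_{f'}$ are both tops of $W_{S\setminus\{f,f'\}}$, so they are equal. This proves the lemma if there are two leaves. If there are three leaves $f_1,f_2,f_3$, it shows that a value taken twice by the $\tau_{f_i}$ is a local top. It also shows that if no value is repeated, we may number the leaves so that $\tau_{f_1}=f_2$, $\tau_{f_2}=f_3$ and $\tau_{f_3}=f_1$. We exclude this last case.

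In type $D_4$, let $d$ be the central node. The $W_{S\setminus f_1}$-component of $z_{f_2}$ is $f_2df_3$. If $z_{f_2}$ were longer, its next letter would be $f_1$ and $f_2df_1$ would be a prefix, contradicting $\tau_{f_3}=f_1$. So $\ell(z_{f_i})=3$ for each $i$, by symmetry. Also $z_d=d$, since no $df_i$ can be a prefix. By Proposition~\ref{pr:z}(b), $12=|\Pos|\le\sum_r\ell(z_r)=10$, which is false.

In the other types we may assume that the neighbour $d$ of $f_1$ is not the branch node. Consider $C=f_1W_{S\setminus f_1}$ and the three faces $f_1W_{S\setminus\{f_1,t\}}$ of $C$, for $t=f_2,f_3,d$. The first two lie in $W_{S\setminus f_2}$ and $W_{S\setminus f_3}$, so their tops are $f_3$ and $d$. The top of the third is $f_2$, by~\eqref{eq:prism}. But the top of $C$ is a top of at least two of these irreducible faces, contradicting Lemma~\ref{lem:unique}.
\end{proof}

\begin{lem}
\label{lem:minimal}
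Let $s$ be a local top that is not a top, and let $J=S\setminus s$. Then the diagram is a path, $s$ is one of its ends, and neither $s_1W_{S\setminus1}$ nor $s_nW_{S\setminus n}$ is $J$-split. If $s=s_1$, the top of $s_1W_{S\setminus1}$ is $s_n$.
\end{lem}

\begin{proof}
Call a proper face \emph{bad} if it is not $J$-split. By Proposition~\ref{pr:faces}, bad faces exist, and a proper face containing a bad face is bad. Since $s$ is a local top, no $W_K$ is bad. Call a bad face $C=wW_K$ \emph{minimal} if $\ell(w)$ is as small as possible.

Let $C$ be minimal and let $c$ be a right descent of $w$. The face containing $C$ with generators $K\cup\{c\}$ has a shorter minimal element, so it is not proper. Hence $K=S\setminus c$, the only right descent of $w$ is $c$, and no $wW_{K'}$ with $K'\subsetneq K$ is bad. In particular $K$ is connected, so $c$ is a leaf and $C$ has a top $\tau$.

If $\tau\notin K_J$, then Proposition~\ref{pr:split}(iv), applied to $wW_{K\setminus\tau}$ and to $C$, shows that $C$ is $J$-split. So $\tau\in K_J$. By Lemma~\ref{lem:unique}, every connected $K'\subsetneq K$ containing $\tau$ is contained in $K_J$, whereas $K_J\ne K$. It follows that
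\begin{equation}
\label{eq:path}
\text{$K$ is a path, $\tau$ is one end, and $K\setminus K_J$ consists of the other end $\sigma$.}
\end{equation}

Let $f\in\{\sigma,\tau\}$. We claim that the face $F=wfW_{K\setminus f}$ is bad. Since $\tau$ is the top of $C$, the top of $F$ is $\tau$ if $f=\sigma$, and the neighbour of $\tau$ if $f=\tau$. If $F$ were $J$-split, its top would be the neighbour of $\sigma$ in the first case and $\sigma$ in the second. As $|K|\ge3$, this contradicts Lemma~\ref{lem:unique}.

Write $w=w'c$. If $f$ commutes with $c$, then $F$ lies in the coset of $W_{S\setminus f}$ containing $w'f$, and $\ell(w'f)=\ell(w)$. So $w'fW_{S\setminus f}$ is again a minimal bad face.

Suppose that the diagram is not a path. Then both ends of $K$ commute with $c$. By~\eqref{eq:path}, removing any leaf gives a path, so the type is $D_4$. Applying~\eqref{eq:path} to the three faces $w'fW_{S\setminus f}$, we see that among any two leaves, exactly one leaf $t$ satisfies $w'\alpha_t\notin\Phi_J$. This is impossible with three leaves.

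So the diagram is a path, and by symmetry we may take $c=s_1$ and $f=s_n$. If $w'\ne e$, its only possible right descent is $s_2$. Since $n\ge4$, $s_2$ is then a right descent of $w's_n$, whose only right descent should be $s_n$. Hence $w'=e$, and both $s_1W_{S\setminus1}$ and $s_nW_{S\setminus n}$ are minimal bad faces. By~\eqref{eq:path}, the index of $s$ lies in $\{1,2,n\}\cap\{1,n-1,n\}=\{1,n\}$. If $s=s_1$, then for the first face $\sigma=s_2$ and $\tau=s_n$.
\end{proof}

\begin{thm}
\label{thm:top}
Every middle order on an irreducible finite Coxeter group of rank at least $3$ has a unique top.
\end{thm}

\begin{proof}
Uniqueness is Lemma~\ref{lem:unique}. For existence we use induction on the rank, starting from Proposition~\ref{pr:rank3}. By Lemmas~\ref{lem:localtop} and~\ref{lem:minimal}, we may assume that the diagram is a path and that $s_n$ is the top of $C=s_1W_{S\setminus1}$.

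Let $s_j$ be the top of $W_{S\setminus1}$. Suppose that $j<n$, and let $J=\{s_{j+1},\dots,s_n\}$. For $r\in J$, the $W_{S\setminus1}$-component of $z_r$ avoids $s_j$ and has connected support, so it lies in $W_J$. The other component is trivial or begins with $s_1$. As $s_1$ commutes with $W_J$ and is not a left descent of $z_r$, it is trivial. So $\L$ splits along $J$. Then $\L_C$ splits along $J$ too, contradicting Lemma~\ref{lem:unique}.

Hence $j=n$, and $s_n$ is a local top. As $C$ is $(S\setminus n)$-split, Lemma~\ref{lem:minimal} shows that $s_n$ is a top.
\end{proof}

\section{All middle orders on maximal parabolic quotients}
\label{sec:exhaustivity}

Let $W$ be irreducible of rank at least $3$, let $J=S\setminus s$, and let $\Q$ be a middle order on $\JW$. Multiplying $\Q$ by any middle order on $W_J$, we obtain a middle order $\L$ with top $s$. The \defn{weight} of a face $wW_K$ is $\mu=w^{-1}\lambda$, and $K_J=\{k\in K:\mu_k=0\}$.

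We call a face of rank $2$ \defn{generic} if it is irreducible and $K_J=\emptyset$. Such a face carries the order of $\Q$ on the orbit $W_K\mu$, so its order depends only on $K$ and $\mu$. The reduced words of $\Jw$ are connected by commutations and by braid moves across generic faces. Hence \emph{$\Q$ is determined by its generic faces}. Besides~\eqref{eq:prism}, we use two rules.
\begin{itemize}
\item[(R1)] An irreducible face $C$ of rank $3$ with $K_J\ne K$ has a top $\tau$, and $\mu_\tau>0$. If, in a rank $2$ face of $C$, exactly one simple root does not involve the simple root $w\alpha_\tau$ of $C$, then the corresponding generator is free.
\item[(R2)] Let $C$ be a face of type $A_3$ whose weight has exactly two nonzero coordinates on $K$. Then the free generator is the left one in all generic hexagons of $C$, or it is the right one in all of them.
\end{itemize}
Rule (R1) follows from Proposition~\ref{pr:rank3}, Lemma~\ref{lem:unique} and Proposition~\ref{pr:faces}. For (R2), view the weights in $C$ as sequences of length four taking three values $x>y>z$. A generic hexagon has $xyz$ in consecutive positions. The top of $C$ separates $x$ from $y$, or $y$ from $z$, and by (R1) the generator exchanging the other pair is free.

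\subsection{Weyl groups}

\begin{prop}
\label{pr:ADE}
In types $A$, $D$ and $E$, we have $\nu(s)=1$ if $s$ is minuscule and $\nu(s)=0$ otherwise.
\end{prop}

\begin{proof}
If $s$ is minuscule, no root has coefficient $2$ on $\alpha_s$, so there is no generic face.

Otherwise there is a connected $K\ni s$ of type $D$ or $E$ on which $\lambda$ restricts to the highest root. Indeed, if $s$ is not a leaf, take a subdiagram of type $D$ in which $s$ is the second node. The non-minuscule leaves are, in Bourbaki's numbering, node $2$ of $E_6$, nodes $1,2$ of $E_7$, and nodes $1,2,8$ of $E_8$. For nodes $2$, $1$ and $8$, take $K$ of type $E_6$, $E_7$ and $E_8$ respectively.

The orbit $W_K\lambda$ restricts to $\Phi_K$, so it contains the roots of the subdiagram $D_4$. Let $d$ be the branch node. For each neighbour $i$ of $d$, there is a generic hexagon $H_i$ on $\{i,d\}$ of weight $\alpha_i+\alpha_d$. Any two of them, $H_i$ and $H_j$, lie in the face on $\{i,d,j\}$ of weight $\alpha_i+\alpha_d+\alpha_j$, whose coordinates are $(1,0,1)$. By (R2), $d$ is free in exactly one of $H_i$ and $H_j$. This cannot hold for all three pairs.
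\end{proof}

\begin{prop}
\label{pr:B}
In type $B_n$, the only middle orders on $\JW$ are $\Sort_{\omega^+}$ and $\Sort_{\omega^-}$. They coincide if $s$ is $s_1$ or $s_n$.
\end{prop}

\begin{proof}
The generic faces are the hexagons with ${+}0{-}$ in three consecutive positions. There are none if $s$ is $s_1$ or $s_n$. By (R2), the order on such a hexagon does not change when the three letters are moved together past a neighbouring letter. When they occupy the first three positions, it does not change under $s_4,\dots,s_n$, by~\eqref{eq:prism}. These moves connect all generic faces, so there are at most two middle orders. Proposition~\ref{pr:Bexist} provides them.
\end{proof}

\begin{prop}
\label{pr:F}
In type $F_4$, we have $\nu(s_2)=\nu(s_3)=0$.
\end{prop}

\begin{proof}
By symmetry take $s=s_2$. In this proof we use orthonormal coordinates $(x_1,x_2,x_3,x_4)$, with simple roots $e_2-e_3$, $e_3-e_4$, $e_4$ and $\frac12(e_1-e_2-e_3-e_4)$. The weights are the signed permutations of $(2,1,1,0)$. The generic octagons $O(x_1,x_2)$ have weights $(x_1,x_2,2,1)$.

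Consider a face of type $B_3$ whose weight vanishes only at the middle node. Its weights can be written as the signed permutations of $(p,q,q)$ with $p>q>0$, and its top is one of the two ends. By (R1), in all its generic octagons the free generator is the sign change if the top is the first node, and the transposition if the top is the last node. So they all carry the same order. The faces $x_1+x_2=1$, $x_1=0$ and $x_1+x_2=-1$ are of this kind, with weights $(2,-1,1,0)$, $(0,2,1,1)$ and $(1,-2,1,0)$. Hence $O(1,0)$, $O(0,1)$, $O(0,-1)$ and $O(-1,0)$ carry the same order.

The faces $x_1=\pm1$ have weights $(\pm1,2,1,0)$, and each has top $s_1$ or $s_2$. By (R1), the free generator of $O(\pm1,0)$ is $s_3$ in the first case and $s_2$ in the second. So these two faces have the same top. Consider the hexagons on $\{s_1,s_2\}$ of weights $(1,0,-1,-2)$ and $(-1,2,1,0)$. Their free generators are $s_1$ and $s_2$ if this top is $s_1$, and $s_2$ and $s_1$ if it is $s_2$. But $s_4$ exchanges the two weights, contradicting~\eqref{eq:prism}.
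\end{proof}

\subsection{Types $H_3$ and $H_4$}

\begin{prop}
\label{pr:H1}
Proposition~\ref{pr:Hexist} lists all middle orders on the maximal quotients of $H_3$, and on the quotient of $H_4$ for $s=s_1$.
\end{prop}

\begin{proof}
For $H_4$, Table~\ref{tab:H4} shows that the generic faces are the decagon of weight $\el{20b}$, the hexagons of weights
\[
\el{10b},\ \el{10c};\qquad\el{13a},\ \el{15b},\ \el{16d},\ \el{18b};\qquad\el{21b},\ \el{21d},
\]
and the negatives of the first six hexagons. Rule (R2) ties $\el{10b}$ to $\el{10c}$, $\el{13a}$ to $\el{15b}$, $\el{16d}$ to $\el{18b}$, and $\el{21b}$ to $\el{21d}$. Rule~\eqref{eq:prism} ties $\el{15b}$ to $\el{16d}$. With the negatives, this leaves five binary choices. It remains to see that they determine the decagon, which occupies ranks $20$ to $25$.

The coefficients of a root decrease along the Bruhat order. On $\alpha_2,\alpha_3,\alpha_4$, the roots $\el{20a}$, $\el{20c}$, $\el{21b}$, $\el{21c}$ have coefficients $(1,1,\f)$, $(\f,\f,1)$, $(1,1,0)$, $(0,\f,1)$. Comparing coefficients, the only possible common lower and upper covers of $\el{20a}$ and $\el{20c}$ are $\el{19b}$ and $\el{21b}$. Those of $\el{21b}$ and $\el{21c}$ are $\el{20c}$ and $\alpha_3$. Therefore
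\[
\el{19b}\prec\el{20a}\iff\el{20c}\prec\el{21b}\iff\el{21c}\prec\alpha_3.
\]
So the hexagon $\el{18b}$ determines the decagon between ranks $21$ and $22$, and its negative does so between ranks $23$ and $24$.

No root of rank $21$ involves both $\alpha_2$ and $\alpha_4$. So $-\alpha_3$ does not cover both of them, and dually $\alpha_3$ is not covered by both $-\alpha_2$ and $-\alpha_4$. Thus the hexagon $\el{21b}$ determines the decagon between ranks $22$ and $23$. This gives at most $32$ middle orders.

For $H_3$, the orbit of $\bar1100$ has no generic face, and the orbit of $\el{7a}$ has only the two hexagons $\el{10b}$ and $\el{13a}$. The orbit of $\el{16a}$ has three generic hexagons and the decagon, and the argument above takes place inside it. This gives the bounds $1$, $4$ and $8$.
\end{proof}

\begin{prop}
\label{pr:H2}
In type $H_4$, we have $\nu(s_2)=\nu(s_3)=\nu(s_4)=0$.
\end{prop}

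\begin{proof}
Consider a face on $\{s_2,s_3,s_4\}$ of weight $\mu=(x,A,B,C)$. Applying from left to right the words $2$, $432$, $243432$ and $43243432$, we obtain the weights of four of its decagons:
\begin{align*}
D_1\mu&=(x+A,\ -A,\ A+B,\ C),\\
D_2\mu&=(x+A+B+\f C,\ -A-B-\f C,\ A,\ \f B+\f C),\\
D_3\mu&=(x+\f^2A+\f^2B+\f^2C,\ -\f A-\f^2B-\f^2C,\ B+\f C,\ A+B),\\
D_4\mu&=(x+\f^2A+\f^3B+\f^3C,\ -\f A-2\f B-\f^2C,\ \f B+C,\ A).
\end{align*}
The last two coordinates, read as linear forms in $A,B,C$, are the simple roots of the decagon. So (R1) gives the following free generators, with no conclusion at the question mark:
\[
\begin{array}{l|cccc}
&D_1&D_2&D_3&D_4\\\hline
\text{top }s_2&s_4&s_4&s_3&s_3\\
\text{top }s_3&s_4&s_3&?&s_4\\
\text{top }s_4&s_3&s_3&s_4&s_4
\end{array}
\]
The top can be $s_3$ only if $B\ne0$. We use three faces, with the following weights:
\[
\begin{array}{c|ccc}
s&X&Y&Z\\\hline
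s_2&(-2\f-1,\f,0,1)&(-2\f-2,\f,1,0)&(-2\f-2,1,0,\f)\\
s_3&(-3\f-2,\f,1,1)&(-3\f-3,\f^2,0,\f)&(-4\f-2,\f^2,0,\f)\\
s_4&(-3\f-1,\f,0,\f)&(-3\f-2,\f^2,0,1)&(-3\f-2,\f,0,\f)
\end{array}
\]
Substitution gives $D_1X=(s_1D_3)^2\lambda$ if $s=s_2$, and $D_1X=(s_1D_4)^2\lambda$ otherwise. In all three cases it also gives
\[
s_1D_3X=D_2Y,\qquad s_1D_4X=D_1Z,\qquad s_1D_3Y=D_2Z.
\]
So $X,Y,Z$ are in the orbit of $\lambda$. These six decagons are generic, and by~\eqref{eq:prism} the two in each equation carry the same order.

The top of $Z$ is not $s_3$, so $D_1Z$ and $D_2Z$ have the same free generator. If neither $X$ nor $Y$ has top $s_3$, then
\[
D_2Y,\quad D_3X,\quad D_4X,\quad D_1Z,\quad D_2Z,\quad D_3Y
\]
all have the same free generator. But those of $D_2Y$ and $D_3Y$ differ. Hence $X$ or $Y$ has top $s_3$. This is impossible if $s=s_4$.

If $s=s_2$, then $Y$ has top $s_3$, so $s_4$ is free in the decagon of weight $\mu=D_4Y=(2\f,-3\f-1,\f,\f)$. If $s=s_3$, then $X$ has top $s_3$, so $s_4$ is free in $D_4X$. It is then also free in the decagon of weight $\mu=D_3Y=(2\f,-4\f-2,\f^2,\f^2)$.

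In both cases $\mu$ is a linear combination of $\alpha_1$ and $\alpha_3+\alpha_4$. So negation maps the decagon of weight $\mu$ to the decagon of weight $s_1\mu$. Since $w_0=-1$, negation turns $\Q$ into its dual $\Q^*$, and reversing a decagon exchanges its two generators. Hence $s_3$ is free for $\Q^*$ in the decagon of weight $s_1\mu$, and by~\eqref{eq:prism} in that of weight $\mu$. But the previous argument applies to $\Q^*$ as well, and shows that $s_4$ is free there. This is a contradiction.
\end{proof}

Combining Theorem~\ref{thm:top} with Section~\ref{sec:construction} and Propositions~\ref{pr:ADE}--\ref{pr:H2}, we obtain the classification.

\begin{thm}
\label{thm:main}
Let $(W,S)$ be a finite Coxeter system.
\begin{enumerate}
\item The middle orders on $W$ are the products of middle orders on its irreducible factors. The group $A_1$ has one, and $I_2(m)$ has $2^{m-2}$.
\item If $W$ is irreducible of rank at least $3$, its middle orders are exactly the products of a middle order on $W_{S\setminus s}$ and a middle order on ${}^{S\setminus s}W$, for $s\in S$. The generator $s$ and the two factors are uniquely determined.
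\item In that case, the middle orders on ${}^{S\setminus s}W$ are exactly those of Section~\ref{sec:construction}, and their number $\nu(s)$ is given by Table~\ref{tab:main}.
\end{enumerate}
\end{thm}

\section{Consequences}
\label{sec:consequences}

\subsection{Enumeration and parabolic quotients}
Let $M(W)$ be the number of middle orders on $W$. For $W$ irreducible of rank at least $3$, Theorem~\ref{thm:main} gives $M(W)=\sum_s\nu(s)M(W_{S\setminus s})$. In type $A$ this is the Catalan recurrence, and we recover~\cite[Theorem 4.13]{Sch}.

\begin{cor}
In types $A$, $D$ and $E$, every middle order is minuscule in the sense of~\cite{Sch}, that is, an iterated product of minuscule quotients. In particular $E_8$ has no middle order. With $M(B_1)=1$, $M(B_2)=4$ and $M(D_3)=5$, we have
\begin{align*}
M(B_n)&=M(B_{n-1})+C_{n-1}+2\sum_{k=2}^{n-1}C_{k-1}M(B_{n-k})&&(n\ge3),\\
M(D_n)&=M(D_{n-1})+2C_{n-1}&&(n\ge4).
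\end{align*}
Moreover $M(E_6)=M(E_7)=86$, $M(F_4)=32$, $M(H_3)=24$ and $M(H_4)=768$.
\end{cor}

The first assertion proves~\cite[Conjecture 8.7]{Sch} and its analogue in type $E$. The next result extends the classification on multipermutations~\cite[Theorem 6.3]{Sch} to all types.

\begin{cor}
Let $W$ be irreducible of rank at least $3$ and let $J\subsetneq S$. The middle orders on $\JW$ are exactly the products of a middle order on ${}^J(W_{S\setminus s})$ and a middle order on ${}^{S\setminus s}W$, for $s\in S\setminus J$.
\end{cor}

\begin{proof}
Such products are middle orders by~\eqref{eq:inclusion}. Conversely, multiply a middle order on $\JW$ by one on $W_J$. The result has a top $s$, and $s\notin J$ by Lemma~\ref{lem:unique}. Its factor on $W_{S\setminus s}$ splits along $J$, so restricting to $\JW$ gives the required product.
\end{proof}

\subsection{Sorting orders}
Theorem~\ref{thm:main} and Proposition~\ref{pr:B} prove Conjectures 8.5 and 8.6 of~\cite{Sch}. They show moreover that every middle order on a maximal quotient of $B_n$ is a sorting order. We end with Conjecture 8.4.

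\begin{cor}
Let $\omega$ be a reduced word for $w_0\ne e$ such that $\Sort_\omega$ is distributive. Then there is $J=S\setminus s$ such that, up to commutation, $\omega$ is the concatenation of reduced words $\omega_J$ for $w_0(J)$ and ${}^J\omega$ for $\Jw$, and $\Sort_\omega=\Sort_{\omega_J}\times\Sort_{{}^J\omega}$.
\end{cor}

\begin{proof}
A sorting order on a dihedral group has a top, since the first letter of the word is free. Applying this remark or Theorem~\ref{thm:top} to an irreducible factor, we see that $\Sort_\omega$ splits along some $J=S\setminus s$. Opposite sides of a square add the same position of $\omega$. We may therefore identify $\Pos$ with the set of positions, and $I(w)$ with the sorting word of $w$.

Suppose that a position outside $\Pos_J$, with letter $t$, is immediately followed by a position in $\Pos_J$, with letter $t'$. Let $x=uy$ be the product of the earlier letters. Since $\Sort_\omega$ splits, either of the two positions can be added to $I(x)$. This gives $xt=uy^+$ and $xt'=u^+y$, where $y^+=yt$ and $u^+\in W_J$. Adding both gives $xtt'=u^+y^+=xt't$. So $t$ and $t'$ commute, and exchanging them does not change the order. Repeating this moves all positions of $\Pos_J$ to the front. The two factors are then the restrictions of $\Sort_\omega$ to $W_J$ and $\JW$, which are $\Sort_{\omega_J}$ and $\Sort_{{}^J\omega}$.
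\end{proof}

\section{Perspectives}

Theorem~\ref{thm:top} has a uniform statement, but its proof in rank $3$ is a case analysis, and a conceptual argument would be welcome. Our methods also use the longest element, both to define $z_r$ and for duality. They leave open the case of infinite Coxeter groups, and in particular the affine case raised in~\cite{Sch}.

\end{document}
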